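\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Global dynamics of a size-structured forest model with an arbitrary reproduction rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider the renewal equation introduced by Barril, Calsina, Diekmann and Farkas for trees competing for light. Herrera and Trofimchuk proved that its positive equilibrium is globally stable when the reproduction rate $\beta$ increases and the growth rate $g$ decreases. We show that no condition on the shape of $\beta$ is needed. The total population solves a Volterra equation which is monotone as soon as $g$ is non-increasing, and this gives necessary and sufficient conditions for global stability, extinction and unlimited growth. When there are several equilibria, an open dense set of solutions converges, and outside a degenerate case the limits are stable equilibria, as Herrera and Trofimchuk conjectured. Two examples with periodic solutions show that convergence can fail for some initial data and that the monotonicity of $g$ cannot be omitted. Without any monotonicity, we obtain a compact attractor of neighbourhoods of compact sets for continuous $\beta$ of polynomial growth.
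\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{intro}

Competition for light is one-sided: a tree is slowed down by the trees above it and is indifferent to those below. Barril, Calsina, Diekmann and Farkas \cite{BCDF} built on this observation a model in which the birth rate $b(t)$ of a forest obeys the renewal equation
\begin{equation}\label{RE}
b(t)=\int_0^\infty \beta\left(x_m+\int_0^a g\left(e^{-\mu(\tau-a)}\int_a^\infty e^{-\mu s}b(t-s)\,ds\right)d\tau\right)e^{-\mu a}b(t-a)\,da.
\end{equation}
Here $\mu>0$ is the death rate, $x_m\ge0$ is the height at birth, $\beta(x)$ is the reproduction rate at height $x$, and $g(u)$ is the growth rate of a tree when $u$ older trees are present. Throughout the paper we assume

\medskip
\noindent{\bf (H)} $\beta:[x_m,+\infty)\to[0,+\infty)$ is continuous, not identically zero and of at most polynomial growth; $g:[0,+\infty)\to(0,+\infty)$ is continuous and bounded.

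\medskip
\noindent Most of our results also use the assumption that shading does not speed up growth:

\medskip
\noindent{\bf (D)} $g$ is non-increasing.

\medskip
Fix $\rho\in(0,\mu)$. The phase space $X$ is the cone of non-negative measurable functions $\phi$ on $\R_-$ with finite norm $|\phi|_\rho=\int_{-\infty}^0e^{\rho s}|\phi(s)|\,ds$. We write $b_t(s)=b(t+s)$, $s\le0$. A \emph{solution} with initial datum $\phi\in X$ is a non-negative function $b$ with $b_0=\phi$ which is continuous and satisfies (\ref{RE}) on $[0,+\infty)$. Under {\bf (H)} every $\phi\in X$ has at least one solution \cite[Proposition 1(a)]{HT1}. A \emph{complete solution} is a bounded continuous non-negative function satisfying (\ref{RE}) on $\R$. The total population is
$$
N(t)=\int_0^\infty e^{-\mu a}b(t-a)\,da.
$$
Let $\mathcal N\subset X$ be the set of data whose continuation by zero is a solution.

\begin{proposition}\label{P1}
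\begin{itemize}
\item[(a)] The set $\mathcal N$ is closed. If $\phi\in\mathcal N$, the continuation by zero is the only solution. If $\phi\notin\mathcal N$, every solution is positive at arbitrarily large times.
\item[(b)] Under {\bf (D)} solutions are unique, and $\mathfrak F^t\phi=b_t$ is a continuous semiflow on $X$.
\end{itemize}
\end{proposition}

The equilibria of (\ref{RE}) are $0$ and the positive roots of
$$
1=R(b):=\int_0^\infty\beta\left(x_m+\int_0^a g\left(e^{-\mu\tau}b/\mu\right)d\tau\right)e^{-\mu a}\,da.
$$
If $g(+\infty)=0$, then $R(+\infty)=\beta(x_m)/\mu$.

Local stability of the positive equilibrium was obtained in \cite{BCDF} for a class of increasing functions $\beta$. The global theory is due to Herrera and Trofimchuk, who take $\beta$ globally Lipschitzian and $g(+\infty)=0$. In \cite[Theorem 3]{HT1} they construct a compact attractor of points when $\beta(x_m)<\mu$, $R(0)>1$ and $\beta>0$ a.e. on a half-line. In \cite[Theorem 4]{HT1} they show that it is a single stable equilibrium if $\beta$ increases, $g$ decreases and $R=1$ has only one root. That proof depends on $\beta$ being increasing, since this is what makes the right-hand side of (\ref{RE}) increasing in $b$.

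The sequel \cite{HT2} treats non-monotone $\beta$ and strictly decreasing $g$. It shows that $F(b)=bR(b)$ is still increasing and that the characteristic equation has a real dominant root. For smooth $\beta,g$ and $\rho<\mu/5$, it deduces that an equilibrium is locally asymptotically stable if $F'(b)<1$ and unstable if $F'(b)>1$. On the basis of these facts and of simulations, it is conjectured in \cite[Section 4]{HT2} that the solutions starting in an open dense set converge to stable equilibria. We know of no earlier theorem on global convergence to a positive equilibrium for non-monotone $\beta$.

Our first theorem requires no monotonicity.

\begin{thm}\label{TA}
Let $g(+\infty)=0$, $\beta(x_m)<\mu$ and $R(0)>1$. Let $\mathcal A$ consist of the segments $b_0$ of all complete solutions with $\inf_\R N>0$. Then $\mathcal A$ is non-empty and compact, and each compact set $K\subset X\setminus\mathcal N$ has a neighbourhood $U$ such that ${\rm dist}(b_t,\mathcal A)\to0$ uniformly over all solutions with $b_0\in U$. The distance may be taken in the norm $|\psi|_\rho+\sup_{[-n,0]}|\psi|$, for any $n$. If also $\beta>0$ a.e. on a half-line, there are constants with $0<\theta_1\le\psi(s)\le\theta_2$ for all $\psi\in\mathcal A$, $s\le0$.
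\end{thm}

Compared with \cite[Theorem 3]{HT1}, neighbourhoods of compact sets are attracted instead of points, and the Lipschitz condition is removed, so that all allometric laws $\beta(x)=cx^d$, $d>0$, are admitted. (The bound on $\psi'$ in \cite{HT1} uses the Lipschitz condition, and we do not extend it.)

Our main result determines exactly when each of the three regimes of \cite[Theorem 4]{HT1} occurs, for an arbitrary $\beta$.

\begin{thm}\label{TB}
Assume {\bf (D)}.
\begin{itemize}
\item[(a)] An equilibrium $b_*>0$ is the limit of $b(t)$ for every $\phi\notin\mathcal N$ if and only if
\begin{equation}\label{S}
(b-b_*)(R(b)-1)<0
\end{equation}
for all positive $b\ne b_*$. The convergence is then uniform on a neighbourhood of each compact subset of $X\setminus\mathcal N$.
\item[(b)] $N(t)\to+\infty$ for every $\phi\notin\mathcal N$ if and only if $R(b)>1$ for all $b>0$.
\item[(c)] $b(t)\to0$ for every $\phi\in X$ if and only if $R(b)<1$ for all $b>0$.
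\item[(d)] An equilibrium $b_*\ge0$ is locally asymptotically stable if and only if (\ref{S}) holds for all positive $b\ne b_*$ close to $b_*$. In this case $\sup_{t\ge0}|b(t)-b_*|\to0$ as $|\phi-b_*|_\rho\to0$, and $b(t)\to b_*$ uniformly for $\phi$ in a ball around $b_*$.
\end{itemize}
\end{thm}

In particular, under {\bf (D)} and the hypotheses of Theorem \ref{TA}, \emph{a unique positive equilibrium is always globally asymptotically stable}. Corollary \ref{Nich} applies this to the unimodal family simulated in \cite{HT2}. The next theorem allows any number of equilibria.

\begin{thm}\label{TC}
Let $g$ be strictly decreasing and let $R(b)\le1$ for all large $b$.
\begin{itemize}
\item[(a)] For all $\phi$ in an open dense subset of $X$, $b(t)$ converges to an equilibrium. Every non-convergent solution is unstable: there is an equilibrium $b_+>\mu\limsup_{t\to\infty}N(t)$ which attracts data arbitrarily close to its initial datum.
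\item[(b)] If $R(0)\ne1$ and $R'(b)\ne0$ at each positive equilibrium, then the union of the basins of the asymptotically stable equilibria is open and dense in $X$.
\end{itemize}
\end{thm}

We will see that $R\in C^1(0,+\infty)$ under {\bf (D)}. Part (b) proves the conjecture of \cite{HT2} outside the critical case $F'(b)=1$. Some restriction of this kind is necessary, since an equilibrium which is stable from one side only can attract an open set (see the end of Section \ref{GC}). Our last theorem shows that ``open dense'' cannot be replaced by ``all'' in Theorem \ref{TC}, and that {\bf (D)} cannot be removed from Theorem \ref{TB}.

\begin{thm}\label{TD}
Let $\mu=1$, $x_m=0$. There are smooth $\beta,g$ satisfying {\bf (H)}, with $g(+\infty)=0$ and with $\beta$ unimodal and compactly supported in $(0,+\infty)$, such that (\ref{RE}) has a positive non-constant periodic solution. They can be chosen to have either one of the following properties:
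\begin{itemize}
\item[(a)] $g$ is strictly decreasing;
\item[(b)] $R$ is strictly decreasing and there is a positive equilibrium, so that (\ref{S}) holds.
\end{itemize}
\end{thm}

The proofs rest on one fact: (\ref{RE}) can be integrated to an equation
$$
N(t)={\rm const}\cdot e^{-\mu t}+\int_0^\infty h(a,N(t-a))\,da,
$$
and under {\bf (D)} the function $h(a,\cdot)$ is non-decreasing for every $\beta\ge0$. Passing to the total population is a classical device for hierarchical models; in Cushing's work \cite{Cu} it leads to an ordinary differential equation. At an equilibrium, the derivative of $h(a,\cdot)$ is the kernel of the linearisation computed in \cite[Section 5]{BCDF}. The integration by parts which reveals its sign was applied to the characteristic equation in \cite[Lemma 4]{HT2}. What is new is that the same kernel governs the difference of any two solutions of the nonlinear equation.

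The paper is organised as follows. Section \ref{Mon} derives the equation for $N$ and its monotonicity. Theorems \ref{TA} and \ref{TB} are proved in Section \ref{UB}, Theorem \ref{TC} in Section \ref{GC} and Theorem \ref{TD} in Section \ref{Per}. Proposition \ref{P1} and a compactness lemma are proved in the Appendix.

\section{Monotonicity of the equation for the total population}\label{Mon}

For $a,v\ge0$ set
$$
\xi(a,v)=x_m+\int_0^a g(e^{-\mu\tau}v)\,d\tau,\qquad p(a,v)=\beta(\xi(a,v))e^{-\mu a},\qquad f(v)=vR(\mu v).
$$
The function $\xi(\cdot,v)$ maps $\R_+$ increasingly onto $[x_m,+\infty)$, so $R>0$. The constant $\mu v$ is an equilibrium exactly when $f(v)=v$. Equation (\ref{RE}) reads
\begin{equation}\label{RE2}
b(t)=\mathcal Fb_t:=\int_0^\infty p(a,N(t-a))\,b(t-a)\,da.
\end{equation}
Moreover $N'=b-\mu N$ a.e., and $e^{\mu t}N(t)$ is non-decreasing. By {\bf (H)} there are $c_1,d,L>0$ such that
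\begin{equation}\label{bd}
0\le p(a,v)\le c_1(1+a)^de^{-\mu a}\le Le^{-\rho a},\qquad a,v\ge0.
\end{equation}
We write $N_\phi$ to indicate the initial datum, and $x^\pm=\max\{\pm x,0\}$. Fubini's theorem gives
\begin{gather}
|\phi|_\rho=N_\phi(0)+(\mu-\rho)\int_{-\infty}^0e^{\rho s}N_\phi(s)\,ds,\label{n1}\\
|N_\phi(0)-N_\psi(0)|+(\mu-\rho)\int_{-\infty}^0e^{\rho s}|N_\phi(s)-N_\psi(s)|\,ds\le|\phi-\psi|_\rho.\label{n2}
\end{gather}
Define $P(a,v)=\int_0^vp(a,u)\,du$, $Q(a,v)=vp(a,v)-P(a,v)$ and
\begin{gather*}
h(a,v)=P(a,v)+\mu\int_0^ae^{-\mu(a-s)}Q(s,v)\,ds,\\
\mathcal C(\phi)=N_\phi(0)-\int_0^\infty h(a,N_\phi(-a))\,da.
\end{gather*}
Both $|P|$ and $|Q|$ are at most $Le^{-\rho a}v$. Hence, with $L_1=L+\mu L/(\mu-\rho)$,
\begin{equation}\label{hf}
|h(a,v)|\le L_1e^{-\rho a}v,\qquad \int_0^\infty h(a,v)\,da=\int_0^\infty(P+Q)(a,v)\,da=f(v).
\end{equation}

\begin{thm}\label{red}
Let $b\ge0$ be continuous on $\R_+$, with $b_0=\phi\in X$. Then $t\mapsto\mathcal C(b_t)$ is locally absolutely continuous and
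\begin{equation}\label{id}
\frac{d}{dt}\mathcal C(b_t)+\mu\,\mathcal C(b_t)=b(t)-\mathcal Fb_t\quad\mbox{for a.e. }t\ge0.
\end{equation}
Consequently every solution satisfies
\begin{equation}\label{V}
N(t)=\mathcal C(\phi)e^{-\mu t}+\int_0^\infty h(a,N(t-a))\,da,\qquad t\ge0,
\end{equation}
and every complete solution satisfies $\mathcal C(b_t)=0$ for all $t\in\R$.
\end{thm}

\begin{proof}
Put
$$
Y(t)=\int_0^\infty P(a,N(t-a))\,da,\qquad Z(t)=\int_0^\infty Q(a,N(t-a))\,da,
$$
and $W(t)=\mu\int_0^\infty e^{-\mu r}Z(t-r)\,dr$. These integrals converge absolutely by (\ref{bd}) and (\ref{n1}). Fubini's theorem gives $W(t)=\int_0^\infty(h-P)(a,N(t-a))\,da$, so that $\mathcal C(b_t)=N(t)-Y(t)-W(t)$.

For fixed $a$, the function $t\mapsto P(a,N(t-a))$ is locally absolutely continuous, with derivative $p(a,N(t-a))(b-\mu N)(t-a)$. This derivative is integrable over $(t,a)\in[0,T]\times\R_+$ for each $T$. Therefore $Y$ is locally absolutely continuous and
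$$
Y'=\mathcal Fb_t-\mu(Y+Z).
$$
Together with $N'=b-\mu N$ and $W'=\mu Z-\mu W$, this gives (\ref{id}) and then (\ref{V}). For a complete solution, $\mathcal C(b_t)=\mathcal C(b_0)e^{-\mu t}$ is bounded on $\R$ and so vanishes. \qed
\end{proof}

\begin{thm}\label{mono}
Assume {\bf (D)}. Then $k=\partial h/\partial v$ exists and is continuous on $\R_+^2$. With $w(s,v)=g(v)/g(e^{-\mu s}v)$,
\begin{equation}\label{k}
e^{\mu a}k(a,v)=\beta(\xi(a,v))\,w(a,v)+\int_0^a\beta(\xi(s,v))\,d_s\bigl(-w(s,v)\bigr).
\end{equation}
In particular, $0\le k(a,v)\le c_1(1+a)^de^{-\mu a}\le Le^{-\rho a}$, and $f\in C^1(\R_+)$ with $f'(v)=\int_0^\infty k(a,v)\,da$.
\end{thm}

\begin{proof}
For $v>0$ we have $\xi(s,v)=x_m+\mu^{-1}\int_{e^{-\mu s}v}^vg(u)u^{-1}du$. Thus $\xi$ is $C^1$ there, and
$$
\mu v\,\xi_v(s,v)=g(v)-g(e^{-\mu s}v)=g(v)-\xi_s(s,v).
$$
Suppose first that $\beta\in C^1$. Since $Q_v=vp_v$,
\begin{align}
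e^{\mu a}k(a,v)&=\beta(\xi(a,v))+\int_0^a\beta'(\xi(s,v))\bigl(g(v)-\xi_s(s,v)\bigr)ds\nonumber\\
&=\beta(x_m)+g(v)\int_0^a\beta'(\xi(s,v))\,ds.\label{k1}
\end{align}
This formula does not use {\bf (D)}, and it extends continuously to $v=0$. Its last term equals $\int_0^aw(s,v)\,d_s\beta(\xi(s,v))$. As $w(0,v)=1$, integration by parts gives (\ref{k}).

By {\bf (D)}, $w(\cdot,v)$ is positive and non-increasing. So the right-hand side of (\ref{k}) is the average of $\beta(\xi(\cdot,v))$ with respect to a probability measure on $[0,a]$ which does not depend on $\beta$. If $\beta$ is only continuous, approximate it locally uniformly by $C^1$ functions. The corresponding $h$ and $k$ converge locally uniformly on $\R_+^2$, which proves (\ref{k}) and the continuity of $k$. The remaining assertions follow from (\ref{bd}) and (\ref{hf}). \qed
\end{proof}

Formula (\ref{k1}) shows that $k\ge0$ also when $\beta$ is smooth and increasing, which is the case studied in \cite[Section 2]{HT1}.

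Under {\bf (D)} the functional $\mathcal C$ is Lipschitzian on $X$, by (\ref{n2}). We order $X$ by
$$
\phi\preceq\psi\quad\Longleftrightarrow\quad N_\phi\le N_\psi\ \mbox{ on }\R_-\quad\mbox{and}\quad\mathcal C(\phi)\le\mathcal C(\psi),
$$
and we write $\phi\prec\psi$ if in addition $\phi\ne\psi$.

\begin{cor}\label{comp}
Assume {\bf (D)}. Any two solutions with data $\phi,\psi$ satisfy $|N_\phi(t)-N_\psi(t)|\le{\rm const}\cdot e^{Lt}|\phi-\psi|_\rho$ for $t\ge0$. If $\phi\preceq\psi$, then $N_\phi\le N_\psi$ on $\R$.
\end{cor}

\begin{proof}
By (\ref{V}) and Theorem \ref{mono}, $\Delta=N_\psi-N_\phi$ satisfies
$$
\Delta^-(t)\le(\mathcal C(\psi)-\mathcal C(\phi))^-+L\int_{-\infty}^0e^{\rho s}\Delta^-(s)\,ds+L\int_0^t\Delta^-(s)\,ds,\qquad t\ge0.
$$
The same holds for the positive parts. Apply Gronwall's lemma and (\ref{n2}). \qed
\end{proof}

The next statement is the counterpart for $N$ of \cite[Corollary 7]{HT1}. As there, it reduces the problem to a one-dimensional map.

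\begin{cor}\label{fl}
Assume {\bf (D)}. For a solution, set $m=\liminf_{t\to\infty}N(t)$ and $M=\limsup_{t\to\infty}N(t)$. Then $f(m)\le m$ if $m<\infty$, and $M\le f(M)$ if $M<\infty$. For a complete solution these inequalities also hold with $m=\inf_\R N$, $M=\sup_\R N$.
\end{cor}

\begin{proof}
The part $a>t$ of the integral in (\ref{V}) is $O(e^{-\rho t})$. Apply Fatou's lemma to the rest, using the monotonicity of $h(a,\cdot)$ and (\ref{hf}). For a complete solution, $f(\inf N)\le N(t)\le f(\sup N)$ for all $t$. \qed
\end{proof}

\section{Boundedness and persistence of solutions. Proofs of Theorems \ref{TA} and \ref{TB}}\label{UB}

The first two lemmas use only {\bf (H)}. Lemma \ref{cpt} is proved in the Appendix.

\begin{lem}\label{cpt}
The functional $\mathcal F$ is continuous on $X$. Let $r>0$ and $0<T\le\infty$. The solutions with $|b_0|_\rho\le r$ and $N\le r$ on $[0,T)$ are uniformly bounded and uniformly equicontinuous on $[0,T)$. If $b^n$ are such solutions with $T=\infty$, and $t_n\to\infty$, then along a subsequence $b^n(t_n+\cdot)$ converges locally uniformly to a complete solution $\hat b$, and $b^n_{t_n+t}\to\hat b_t$ in $X$ for each $t$.
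\end{lem}

If all $b^n$ equal $b$, we call $\hat b$ a \emph{limit} of $b$ and denote its population by $\hat N$. The lemma shows that $N(t)\to v<\infty$ if and only if $b(t)\to\mu v$. In that case $\mu v$ is an equilibrium and $b_t\to\mu v$ in $X$.

\begin{lem}\label{lap}
Let $\lambda\in\R$ satisfy $\int_0^\infty p(a,0)e^{\lambda a}da\in(1,+\infty]$. There is $\delta>0$ such that every solution with $b_0\notin\mathcal N$ and $\int_0^\infty e^{\lambda t}b(t)\,dt<\infty$ has $N(t)>\delta$ at arbitrarily large times.
\end{lem}

\begin{proof}
Choose $A,\delta>0$ and $q>1$ with $\int_0^Ap(a,v)e^{\lambda a}da\ge q$ for $v\le\delta$. If $N\le\delta$ on $[T,\infty)$, then (\ref{RE2}) and Fubini's theorem give
$$
\int_T^\infty e^{\lambda t}b(t)\,dt\ge\int_T^\infty e^{\lambda s}b(s)\int_0^Ap(a,N(s))e^{\lambda a}\,da\,ds\ge q\int_T^\infty e^{\lambda s}b(s)\,ds.
$$
So $b=0$ on $[T,\infty)$, contrary to Proposition \ref{P1}(a). \qed
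\end{proof}

\noindent{\bf Proof of Theorem \ref{TA}.}
\emph{Upper bounds.} Since $g(+\infty)=0$, for each $a$ we have $p(a,v)\to\beta(x_m)e^{-\mu a}$ as $v\to\infty$. Hence $P/v$ has the same limit, $Q/v\to0$, and $h(a,v)/v\to\beta(x_m)e^{-\mu a}$. By dominated convergence there is $v_0$ such that $\varkappa(a)=\sup_{v\ge v_0}|h(a,v)|/v$ has integral $q<1$. Now $h(a,v)\le\varkappa(a)v+L_1v_0e^{-\rho a}$, and (\ref{V}) gives
$$
(1-q)\max_{[0,T]}N\le L_1v_0/\rho+{\rm const}\cdot|\phi|_\rho\qquad\mbox{for every }T>0.
$$
Thus Lemma \ref{cpt} applies to the solutions starting in any bounded set. In the same way, every complete solution has $(1-q)\sup N\le L_1v_0/\rho$. By (\ref{n1}) and Lemma \ref{cpt}, the set $\mathcal E$ of complete solutions is uniformly bounded and is compact for locally uniform convergence.

\emph{Persistence.} We pass from weak to uniform persistence by the usual compactness argument, cf. \cite{HT1,ST}. As $R(0)>1$, Lemma \ref{lap} applies with some $\lambda<0$. It provides $\delta>0$ such that $N>\delta$ at arbitrarily large times for every solution with $b_0\notin\mathcal N$. By Proposition \ref{P1}(a) this includes all non-zero elements of $\mathcal E$. Since $\mathcal E$ is compact, there is $\ell>1$ such that
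\begin{equation}\label{ret}
b\in\mathcal E,\ N(0)\ge\delta\quad\Longrightarrow\quad\max_{[1,\ell]}N>\delta.
\end{equation}
Set $\nu=\delta e^{-\mu\ell}$. Recall that $e^{\mu t}N(t)$ is non-decreasing. Iterating (\ref{ret}), we see that $b\in\mathcal E$ and $N(t_0)\ge\delta$ imply $N\ge\nu$ on $[t_0,\infty)$. If $b\in\mathcal E$ and $\inf N>0$, then $N\ge\delta$ along a sequence tending to $-\infty$. Otherwise the shifts of $b$ towards $-\infty$ would accumulate at a non-zero element of $\mathcal E$ with $N\le\delta$ on $\R$. Therefore $\mathcal A=\{b_0: b\in\mathcal E,\ N\ge\nu\mbox{ on }\R\}$, and this set is compact.

We claim that $K$ has a bounded neighbourhood $U$ such that, for some $T$, all solutions starting in $U$ satisfy $N\ge\nu$ on $[T,\infty)$. If not, there are solutions $b^n$ and times $t_n\to\infty$ with $b^n_0\to\phi\in K$ and $N_n(t_n)<\nu$. By Lemma \ref{cpt} we may assume that $b^n$ converges locally uniformly on $\R_+$ to a solution with datum $\phi$. The population of this solution exceeds $\delta$ at arbitrarily large times. So the last time $s_n<t_n$ with $N_n(s_n)\ge\delta$ exists for large $n$, and $s_n\to\infty$. Also $t_n-s_n>\ell$, because $N_n(t_n)<\nu$. A limit of $b^n(s_n+\cdot)$ then contradicts (\ref{ret}).

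By the claim and Lemma \ref{cpt}, if $b^n_0\in U$ and $t_n\to\infty$, a subsequence of $b^n_{t_n}$ converges to an element of $\mathcal A$, in $X$ and locally uniformly. Hence $\mathcal A$ is non-empty and attracts $U$ as stated.

\emph{Positivity.} Let $\beta>0$ a.e. on a half-line, and let $b\in\mathcal E$ with $N\ge\nu$. For a bounded open interval $I$,
$$
\int_Ib(t)\,dt\ge\int_{-\infty}^{\inf I}b(s)\int_Ip(t-s,N(s))\,dt\,ds.
$$
The inner integral is positive for all sufficiently negative $s$, and $b$ does not vanish on a left half-line. So the set $\{b>0\}$ is dense. If $b(t)=0$ for some $t$, then (\ref{RE2}) and continuity give $\beta(\xi(a,N(t-a)))=0$ for all $a\ge0$. But $\xi(a,N(t-a))$ takes every value in $[x_m,\infty)$, and $\beta\not\equiv0$. Thus $b>0$ on $\R$, and compactness yields $\theta_1$ and $\theta_2$. \qed

\medskip
In the rest of this section we assume {\bf (D)}. Constants act as barriers for (\ref{V}), up to errors coming from $\mathcal C(\phi)$ and from the remote past. The next lemma controls these errors without any strict inequality for $f$. Set
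\begin{gather*}
\sigma=\frac1{2L},\qquad\Lambda=\frac2{1-e^{-\rho\sigma}},\\
E^\pm=E^\pm(T,c)=|\mathcal C(\phi)|e^{-\mu T}+L\int_0^\infty e^{-\rho a}(N(T-a)-c)^\pm da.
\end{gather*}

\begin{lem}\label{bar}
Let $T,c\ge0$.
\begin{itemize}
\item[(i)] If $N(T)\le c$ and $f(v)\le v$ on $[c,c+\Lambda E^+]$, then $N\le c+\Lambda E^+$ on $[T,\infty)$.
\item[(ii)] If $N(T)\ge c\ge\Lambda E^-$ and $f(v)\ge v$ on $[c-\Lambda E^-,c]$, then $N\ge c-\Lambda E^-$ on $[T,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $d_j=\max\{c,\max_{[T,T+j\sigma]}N\}$, so that $d_0=c$. We show by induction that $d_{j+1}-d_j\le2E^+e^{-\rho j\sigma}$; summation then gives (i). The inequalities with smaller indices imply $d_j\le c+\Lambda E^+$, so $f(d_j)\le d_j$. If $d_{j+1}>d_j$, then $d_{j+1}=N(t)$ for some $t\in[T+j\sigma,T+(j+1)\sigma]$. Insert
$$
h(a,v)\le h(a,d_j)+Le^{-\rho a}(v-d_j)^+
$$
into (\ref{V}), and split the integral at $t-a=T$ and $t-a=T+j\sigma$. This gives
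$$
d_{j+1}\le f(d_j)+L\sigma(d_{j+1}-d_j)+E^+e^{-\rho j\sigma}\le d_j+\tfrac12(d_{j+1}-d_j)+E^+e^{-\rho j\sigma},
$$
as required. For (ii), use minima and $h(a,v)\ge h(a,d_j)-Le^{-\rho a}(v-d_j)^-$. \qed
\end{proof}

\begin{cor}\label{cb}
\begin{itemize}
\item[(a)] If $f(v)\le v$ for $v\ge v_0$, then $N(t)\le v_0+{\rm const}\cdot|\phi|_\rho$ for $t\ge0$.
\item[(b)] If $f(v)\ge v$ on some interval $[0,\epsilon]$, $\epsilon>0$, and $\phi\notin\mathcal N$, then $\liminf_{t\to\infty}N(t)>0$.
\item[(c)] Let $N$ be bounded on $\R_+$ and let $\hat b$ be a limit of $b$. If $\hat N\le c$ on $\R_-$ and $f(c)<c$, then $\limsup N\le c$. If $\hat N\ge c$ on $\R_-$ and $f(c)>c$, then $\liminf N\ge c$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Apply Lemma \ref{bar}(i) with $T=0$ and $c=\max\{v_0,N(0)\}$.

(b) Here $R(0)\ge1$, so Lemma \ref{lap} applies with $\lambda=\mu$. If the non-decreasing function $B(t)=e^{\mu t}N(t)$ were bounded, we would have $N\to0$ and $\int_0^\infty e^{\mu t}b\,dt<\infty$, which that lemma excludes. So $B(t)\to\infty$. Choose $A$ with $\Lambda Le^{-\rho A}/\rho\le1/2$, and for $T>A$ put $c=\min\{\epsilon,e^{-\mu T}B(T-A)\}$. Then $N\ge c$ on $[T-A,T]$, whence
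$$
\Lambda E^-\le\Lambda|\mathcal C(\phi)|e^{-\mu T}+c/2.
$$
Since $ce^{\mu T}\to\infty$, this is less than $c$ for large $T$. Apply Lemma \ref{bar}(ii).

(c) Let $b_{t_n}\to\hat b_0$ with $t_n\to\infty$. In the first case take $c'>c$ close to $c$. Then $N(t_n)\le c'$ for large $n$, and $E^+(t_n,c')\to0$ by (\ref{n2}). Lemma \ref{bar}(i) gives $\limsup N\le c'$. The second case is symmetric. \qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{TB}.}
\emph{Necessity.} A constant datum $\phi=\mu v>0$ lies outside $\mathcal N$ and has $\mathcal C(\phi)=v-f(v)$. For it, (\ref{V}) becomes
$$
N(t)-v=(f(v)-v)(1-e^{-\mu t})+\int_0^t\bigl[h(a,N(t-a))-h(a,v)\bigr]da.
$$
By Gronwall's lemma, applied to $(N-v)^\pm$, we have $N\le v$ on $\R_+$ if $R(\mu v)\le1$, and $N\ge v$ on $\R_+$ if $R(\mu v)\ge1$. This proves the ``only if'' part of all four statements. We turn to sufficiency, writing $v_*=b_*/\mu$.

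(d) Choose $r>0$ such that $(v-v_*)(f(v)-v)<0$ for $v>0$, $0<|v-v_*|\le r$. Note that $\mathcal C(b_*)=0$. Apply Lemma \ref{bar} with $T=0$, taking $c=\max\{v_*,N(0)\}$ in (i) and, if $v_*>0$, $c=\min\{v_*,N(0)\}$ in (ii). For $\phi$ in a small open ball $\mathcal B$ around $b_*$ we get
$$
\sup_{t\ge0}|N(t)-v_*|\le{\rm const}\cdot|\phi-b_*|_\rho\le r.
$$
By Lemma \ref{cpt}, the solutions starting in $\mathcal B$ have a common modulus of continuity $\varpi$ on $\R_+$. Averaging $b=N'+\mu N$ over $[t,t+s]$ gives
$$
|b(t)-b_*|\le\varpi(s)+(2/s+\mu)\sup_{\R_+}|N-v_*|,\qquad s>0.
$$
This proves stability in the uniform norm. If $b^n_0\in\mathcal B$ and $t_n\to\infty$, every limit of $b^n(t_n+\cdot)$ is a complete solution with $|\hat N-v_*|\le r$. By Corollary \ref{fl} it equals $b_*$. So the convergence is uniform on $\mathcal B$.

(a) Corollary \ref{cb}(a),(b) gives $0<m\le M<\infty$. By Corollary \ref{fl} and (\ref{S}), $M\le v_*\le m$. Thus $b(t)\to b_*$, and $b_t$ enters $\mathcal B$. By continuity of the semiflow, a neighbourhood of $\phi$ is mapped into $\mathcal B$ at the same time. A finite covering gives the assertion about compact sets.

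(b) Corollary \ref{cb}(b) gives $m>0$. By Corollary \ref{fl}, $m$ cannot be finite.

(c) Corollary \ref{cb}(a) gives $M<\infty$, and $M\le f(M)$ forces $M=0$. \qed

\begin{cor}\label{Nich}
Let $\mu=1$, $x_m=0$, $\beta(x)=\alpha xe^{-x}$ and $g(u)=g_0e^{-u}$, with $\alpha,g_0>0$. There are at most two positive equilibria. If $\alpha g_0>(1+g_0)^2$, there is exactly one; it is stable and attracts every $\phi\notin\mathcal N$.
\end{cor}

\begin{proof}
Use the variable $z(v)=\int_1^vg(u)u^{-1}du$. Then $f(v)=\int_0^v\beta(z(v)-z(u))\,du$, and $y=e^z(f(v)-v)$ satisfies
$$
\frac{d^2y}{dz^2}=\frac{ve^z}{g(v)}\left[\alpha-2-g_0e^{-v}-\frac{(1+v)e^v}{g_0}\right].
$$
Both $y$ and $dy/dz$ tend to $0$ as $z\to-\infty$. By Rolle's theorem, $y$ has no more zeros than the bracket. The bracket is strictly concave in $v$, so it has at most two positive zeros, and at most one if it is positive at $v=0$. The latter condition means that $R(0)=\alpha g_0/(1+g_0)^2>1$. Since $R(+\infty)=0$, Theorem \ref{TB} applies. \qed
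\end{proof}

\section{Generic convergence. Proof of Theorem \ref{TC}}\label{GC}

In this section the hypotheses of Theorem \ref{TC} are in force. We adapt the convergence criterion and the separation of limit sets from the theory of Hirsch \cite{Hi} and of Smith and Thieme \cite{ST91}; see \cite[Chapter 1]{Sm}. Their theorems do not apply directly, because the memory is infinite and an arbitrarily small change in the remote past can violate the order $\preceq$ at all later times. The following lemma replaces strong order preservation.

\begin{lem}\label{sop}
Let $\phi\prec\psi$. There is $T>0$ such that $N_\phi<N_\psi$ on $[T,\infty)$. Moreover, for each $\nu>0$ there are open neighbourhoods $U\ni\phi$, $V\ni\psi$ with the following property: if $\phi'\in U$, $\psi'\in V$ and $\max\{N_{\phi'},N_{\psi'}\}\ge\nu$ on $\R_+$, then $N_{\phi'}<N_{\psi'}$ on $[T,\infty)$.
\end{lem}

\begin{proof}
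We first show that for $0<\nu<r$ there are $a_0,c_0>0$ such that
\begin{equation}\label{low}
h(a,v')-h(a,v)\ge c_0e^{-\mu a}(v'-v)\quad\mbox{if }a\ge a_0,\ \ 0\le v\le v',\ \ \nu\le v'\le r.
\end{equation}
Choose $x_m<x_1<x_2$ with $\beta\ge\beta_0>0$ on $[x_1,x_2]$, and define $a_i(v)$ by $\xi(a_i(v),v)=x_i$. For $a\ge a_2(v)$, formula (\ref{k}) gives
$$
e^{\mu a}k(a,v)\ge\beta_0\bigl[w(a_1(v),v)-w(a_2(v),v)\bigr].
$$
The right-hand side is continuous in $v$, and it is positive for $v>0$ because $g$ is strictly decreasing. So it is bounded below on $[\nu/2,r]$. At least half of $[v,v']$ lies in this interval, and (\ref{low}) follows.

By Corollary \ref{comp}, $\Delta=N_\psi-N_\phi\ge0$ on $\R$. Since $\phi\ne\psi$, we have $\Delta>0$ on a compact interval in $\R_-$. Using (\ref{low}) on this interval in (\ref{V}), we obtain $\Delta>0$ on some half-line $[T,\infty)$.

Now fix $\nu$. By Corollary \ref{cb}(a), there is $r>\nu$ which bounds $N$ on $\R_+$ for all data near $\phi$ and $\psi$. Take $a_0,c_0$ from (\ref{low}). Choose $\eta>0$ and $A>a_0$ with $c_0\int_{a_0}^Ae^{-\eta a}da\ge2$, and then $\delta>0$ with $e^{\mu t}\Delta(t)>\delta e^{\eta t}$ on $[T,T+A]$. For $\phi',\psi'$ close to $\phi,\psi$, the difference $\tilde\Delta=N_{\psi'}-N_{\phi'}$ satisfies the same inequality on $[T,T+A]$. By (\ref{n2}) and Corollary \ref{comp}, the number
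$$
\epsilon=(\mathcal C(\psi')-\mathcal C(\phi'))^-+c_1\int_{-\infty}^T(1+|s|)^de^{\mu s}\tilde\Delta^-(s)\,ds
$$
tends to $0$ as $(\phi',\psi')\to(\phi,\psi)$. So we may choose $U,V$ such that also $\epsilon(1+t)^d<\delta e^{\eta t}$ for all $t\ge0$.

Suppose that $t>T+A$ is the first time after $T$ with $e^{\mu t}\tilde\Delta(t)=\delta e^{\eta t}$. On $[T,t]$ we have $\tilde\Delta>0$, and hence $\nu\le N_{\psi'}\le r$. In (\ref{V}), use the upper bound for $k$ at times before $T$, the estimate (\ref{low}) for $a\in[a_0,A]$, and $k\ge0$ elsewhere. This gives
$$
e^{\mu t}\tilde\Delta(t)\ge-\epsilon(1+t)^d+c_0\int_{a_0}^A\delta e^{\eta(t-a)}da>\delta e^{\eta t},
$$
a contradiction. \qed
\end{proof}

Adding seedlings moves a datum up in our order. Indeed, let $\phi_\lambda=\phi+\lambda{\bf 1}_{[-\sigma,0]}$ and $0\le\lambda<\lambda'$. The difference $\Delta=N_{\phi_{\lambda'}}-N_{\phi_\lambda}$ vanishes before $-\sigma$ and increases on $[-\sigma,0]$. So $\mathcal C(\phi_{\lambda'})-\mathcal C(\phi_\lambda)\ge(1-L\sigma)\Delta(0)>0$, and
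\begin{equation}\label{seed}
\phi_\lambda\prec\phi_{\lambda'}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{TC}.}
(a) All solutions are bounded on $\R_+$. Let $b$ be a non-convergent solution with datum $\phi$, so that $m<M$ in the notation of Corollary \ref{fl}. Fix $t_n\to\infty$ such that $b(t_n+\cdot)$ tends to a limit $\hat b$ with $\hat N(0)=M$. Then $m\le\hat N\le M$. Recall that $\mathcal C$ vanishes on the segments of complete solutions.

\emph{Step 1: $m>0$.} If $f(v)\ge v$ near $0$, this is Corollary \ref{cb}(b). Otherwise $f(c)<c$ for some $c\in(0,M)$. If $m=0$, some limit of $b$ has zero population at time $0$, and hence on $\R_-$. Corollary \ref{cb}(c) then gives $M\le c$, which is false.

Thus $\nu:=\inf_{t\ge0}N(t)>0$. We use Lemma \ref{sop} with this $\nu$. In each application, one of the two solutions compared is a forward shift of $b$ or an equilibrium with population above $M$. So the condition on the maximum is satisfied.

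\emph{Step 2: $f(M)>M$.} Otherwise $f(M)=M$, and (\ref{low}) gives
$$
0=\int_0^\infty\bigl[h(a,M)-h(a,\hat N(-a))\bigr]da\ge c_0\int_{a_0}^\infty e^{-\mu a}(M-\hat N(-a))\,da.
$$
So $\hat N=M$ on $(-\infty,-a_0]$, and $\hat b\equiv\mu M$ by uniqueness. Another limit $\check b$ of $b$ has $\check N(0)=m$, and $\check b_0\prec\mu M$. Take $T,U,V$ from Lemma \ref{sop} for this pair. There are $t'>0$ and an open interval $J\subset(0,\infty)$ such that $b_{t'}\in U$ and $b_{t'+s}\in V$ for $s\in J$. Hence
$$
N(t)<N(t+s)\qquad\mbox{for }t\ge t'+T,\ s\in J.
$$
Every sufficiently large number is a sum of elements of $J$. Therefore $N(t)\le m$ for all $t\ge t'+T$, contrary to $m<M$.

Since $f(v)\le v$ for large $v$, there is a smallest fixed point $v_+>M$ of $f$. We have $f(v)>v$ on $[M,v_+)$. Set $b_+=\mu v_+$.

\emph{Step 3: $\limsup N_\psi\le v_+$ for all $\psi$ in an open neighbourhood $O$ of $\phi$.} Apply Lemma \ref{sop} to $\hat b_0\prec b_+$. Fix $n$ with $b_{t_n}\in U$ and take $O=(\mathfrak F^{t_n})^{-1}U$.

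\emph{Step 4: for each $\lambda>0$, $\liminf N_\psi\ge v_+$ for all $\psi$ near $\phi_\lambda$.} By (\ref{seed}) and Lemma \ref{sop}, there are $s_0>0$ and a neighbourhood $V_\lambda$ of $\phi_\lambda$ such that $N(t+s)<N_\psi(t)$ for $\psi\in V_\lambda$, $s\in[0,s_0]$ and large $t$. Fix $\psi\in V_\lambda$. Passing to a subsequence, we may assume that its solution, shifted by $t_n$, tends to a limit $\bar b$ with population $\bar N$. The set
$$
S=\{s\in\R:\ \hat N(t+s)\le\bar N(t)\ \mbox{ for all }t\in\R\}
$$
is closed and contains $[0,s_0]$. Suppose that its component $I\supset[0,s_0]$ has a finite endpoint $s_*$.

If $\hat N(\cdot+s_*)\equiv\bar N$, then $\hat N(t+s)\le\hat N(t+s_*)$ for all $t\in\R$ and $s\in I$. So $\hat N$ is monotone. As it attains its maximum $M$, it equals $M$ on a half-line. The equation $\hat N(t)=\int_0^\infty h(a,\hat N(t-a))\,da$ then gives $f(M)=M$, contrary to Step 2.

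Hence $\hat N(\cdot+s_*)\not\equiv\bar N$, and by uniqueness $\hat b_{s_*}\prec\bar b_0$. Take $U,V$ from Lemma \ref{sop} for this pair. Fix $n$ with $t_n+s_*>0$, $b_{t_n+s_*}\in U$ and $\mathfrak F^{t_n}\psi\in V$. For all $s$ near $s_*$ we have $b_{t_n+s}\in U$, and so $N(t+s)<N_\psi(t)$ for large $t$. Thus a neighbourhood of $s_*$ lies in $S$, again a contradiction.

Therefore $S=\R$, and $\bar N\ge\hat N(0)=M$ on $\R$. By Corollary \ref{cb}(c), $\liminf N_\psi\ge M$. Corollary \ref{fl} improves this to $\liminf N_\psi\ge v_+$.

By Steps 3 and 4, for each small $\lambda>0$ a whole neighbourhood of $\phi_\lambda$ is attracted to $b_+$. This proves the instability. It also shows that each non-convergent datum lies in the closure of the interior $\mathcal O$ of the set of convergent data. An open set containing no non-convergent datum lies in $\mathcal O$. So $\mathcal O$ is dense.

(b) Now $f'(v)\ne1$ at every fixed point of $f$, so each bounded interval contains finitely many fixed points. By Theorem \ref{TB}(d), those with $f'(v)<1$ give asymptotically stable equilibria, and their basins are open.

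Let $\phi\in\mathcal O$. For small $\lambda\ge0$ the functions $N_{\phi_\lambda}$ converge and are uniformly bounded on $\R_+$. We claim that two of them cannot have the same limit $v_*$ with $f'(v_*)>1$. Otherwise their difference $\Delta$ is non-negative, is eventually positive by (\ref{seed}) and Lemma \ref{sop}, and tends to $0$. Choose $A,r>0$ such that
$$
q:=\int_0^A\min\{k(a,v):v\ge0,\ |v-v_*|\le r\}\,da>1.
$$
By (\ref{V}), $\Delta(t)\ge q\min_{[t-A,t]}\Delta$ for all large $t$. This is impossible for a positive function tending to $0$, and the claim follows. So for all but finitely many small $\lambda$, the datum $\phi_\lambda$ is attracted to an asymptotically stable equilibrium. \qed

\medskip
To see why (b) needs a non-degeneracy condition, suppose that $b_*>0$ is the largest equilibrium and that $R<1$ on both sides of it. By Lemma \ref{sop} and Corollary \ref{fl}, $b_*$ attracts a neighbourhood of any $\psi\succ b_*$. Yet it is unstable. A constant datum $\mu v$ slightly below $b_*$ keeps $N\le v$, and Corollary \ref{fl} then forces $\mu\limsup N$ down to the next equilibrium or below.

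\section{Periodic solutions. Proof of Theorem \ref{TD}}\label{Per}

Let $\mu=1$, $x_m=0$ and $G=1/g$. We first produce an equilibrium with purely imaginary characteristic roots. We then apply the implicit function theorem in a space of periodic functions, as in the proofs of the Hopf theorem in \cite{CR,DKM}. Since $h$ is linear in $\beta$, we can keep the period fixed and vary $\beta$ instead.

Let $g$ be smooth and $\beta\in C_c^\infty(0,\infty)$. By (\ref{k1}), $k$ is smooth, and it is $O(e^{-a})$ together with its derivatives, locally uniformly in $v$. Integrating by parts, we find for ${\rm Re}\,\lambda=0$ that
\begin{equation}\label{Lk}
\int_0^\infty k(a,v)e^{-\lambda a}da=\frac1{G(v)}\int_0^\infty p(a,v)\left[G(u)+\frac{uG'(u)}{1+\lambda}\right]_{u=ve^{-a}}e^{-\lambda a}da.
\end{equation}

\emph{Step 1: the growth rate.} In case (b) take $G(u)=100+u-\chi(u)$. Here $\chi$ is smooth and non-decreasing, $0\le\chi(u)\le u/2$, $\chi'=20001$ on a small neighbourhood of $u=1$, and $\chi'=1$ on $[10,11]$. Then $G$ equals a constant $\gamma\le110$ on $[10,11]$.

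In case (a) put $G(u)=101+20000(u-1)$ for $|u-1|\le10^{-5}$, and $\gamma=110$. Step 2 selects a point $v_*\in[10,11]$ using only these data. We then extend $G$ to a smooth function on $\R_+$ with $G\ge100$, $G'>0$, $G(v_*)=\gamma$ and $G(+\infty)=+\infty$.

In both cases $G$ is affine near $1$, with $100\le G(1)\le101$ and $G'(1)=\pm20000$.

\emph{Step 2: the reproduction rate.} Let $\epsilon\in(0,0.1)$ be so small that $G$ is affine on $[e^{-\epsilon},e^\epsilon]$. For smooth $q$ supported in $[-\epsilon,\epsilon]$ set
$$
\kappa_q(\lambda)=\int q(s)\left[G(e^{-s})+\frac{e^{-s}G'(1)}{1+\lambda}\right]e^{-\lambda s}ds.
$$
Let $q_0$ be such a function with $\int q_0=1$, for which $(e^sq_0(s))'$ is positive on $(-\epsilon,0)$ and negative on $(0,\epsilon)$. As $\epsilon\to0$, $\kappa_{q_0}(\lambda)\to G(1)+G'(1)/(1+\lambda)$. The modulus of this limit exceeds $199$ at $\lambda=0$ and at $\lambda=100i$. Fix $\epsilon$ with $|\kappa_{q_0}(0)|>\gamma$ and $|\kappa_{q_0}(100i)|>\gamma$.

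By the Riemann--Lebesgue lemma there is a largest $\omega>100$ with $|\kappa_{q_0}(i\omega)|=\gamma$. Since $2\pi/\omega<\ln1.1$, we can choose $\tau\in[\ln10,\ln11]$ with $e^{-i\omega\tau}\kappa_{q_0}(i\omega)=\gamma$. Put $v_*=e^\tau$.

The factor multiplying $q$ in $\kappa_q(i\omega)$ has the form $(\alpha_1+\alpha_2e^{-s})e^{-i\omega s}$ with $\alpha_2\ne0$. Its real part, its imaginary part and the constant $1$ are linearly independent on $(0,\epsilon)$. So there are real $q_1,q_2\in C_c^\infty(0,\epsilon)$ with zero integrals and
$$
e^{-i\omega\tau}\kappa_{q_1}(i\omega)=\gamma,\qquad e^{-i\omega\tau}\kappa_{q_2}(i\omega)=i\gamma.
$$
For $\zeta\in\R^2$ put $q^\zeta=q_0+\zeta_1q_1+\zeta_2q_2$, and define $\beta_\zeta$ by
$$
\beta_\zeta(\xi(a,v_*))=e^aq^\zeta(a-\tau),\qquad a\ge0.
$$
For small $\zeta$, the function $\beta_\zeta\in C_c^\infty(0,\infty)$ is non-negative and unimodal. Since $R(v_*)=\int q^\zeta=1$, the constant $v_*$ is an equilibrium. Let $h_\zeta,k_\zeta$ correspond to $\beta_\zeta$; they are affine in $\zeta$. By (\ref{Lk}), the Laplace transform of $k_\zeta(\cdot,v_*)$ is $\hat k_\zeta(\lambda)=e^{-\lambda\tau}\kappa_{q^\zeta}(\lambda)/\gamma$. Consequently
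\begin{equation}\label{res}
\hat k_\zeta(i\omega)=1+\zeta_1+i\zeta_2,\qquad\hat k_0(ij\omega)\ne1\quad\mbox{for integers }j\ne\pm1.
\end{equation}

\emph{Step 3: bifurcation.} Let $\mathcal P$ be the space of continuous $2\pi/\omega$-periodic functions, and let $\mathcal P_0$ be its subspace orthogonal to $\cos\omega t$ and $\sin\omega t$. For $(\eta,\zeta,z)$ near the origin of $\R\times\R^2\times\mathcal P_0$, put $y=\cos\omega t+z$ and
$$
\Phi(\eta,\zeta,z)(t)=y(t)-\int_0^\infty\!\!\int_0^1k_\zeta\bigl(a,v_*+\theta\eta y(t-a)\bigr)\,y(t-a)\,d\theta\,da.
$$
This is a $C^1$ map into $\mathcal P$. By (\ref{res}) it vanishes at the origin, where its derivative with respect to $(\zeta,z)$ is
$$
(\zeta,z)\mapsto-\zeta_1\cos\omega t+\zeta_2\sin\omega t+z-k_0(\cdot,v_*)*z.
$$
The convolution is a compact operator on $\mathcal P_0$, and by (\ref{res}) the number $1$ is not an eigenvalue. So this derivative is an isomorphism of $\R^2\times\mathcal P_0$ onto $\mathcal P$. For small $\eta\ne0$, the implicit function theorem gives small $\zeta,z$ with $\Phi(\eta,\zeta,z)=0$.

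The non-constant periodic function $N=v_*+\eta y$ then satisfies
$$
N(t)=\int_{-\infty}^th_\zeta(t-s,N(s))\,ds.
$$
Since $h_\zeta(0,\cdot)=0$, it is $C^1$, and
$$
N'(t)=\int_0^\infty\bigl[\partial_ah_\zeta(a,N(t-a))-\partial_ah_\zeta(a,v_*)\bigr]da=O(\eta).
$$
Thus $b=N'+N$ is positive, periodic and non-constant. Its population is $N$, and $\mathcal C(b_t)\equiv0$. By (\ref{id}) and continuity, $b$ solves (\ref{RE}). This proves (a).

\emph{Step 4: monotonicity of $R$ in case (b).} Since $G\le111$ on $[0,11]$ and $\tau-\epsilon>2.2$, the function $\beta_\zeta$ vanishes on $[0,2.2/111]$. Since $\xi(a,v)\le a/100$, the inequality $p(a,v)>0$ implies $a>220/111>\ln4$. For such $a$ and $v>0$ we have $u=ve^{-a}<v/4$, and therefore
$$
G(u)+uG'(u)\le100+2u<100+v/2\le G(v).
$$
Now (\ref{Lk}) with $\lambda=0$ gives $f'(v)<\int_0^\infty p(a,v)\,da=f(v)/v$. Hence $R(v)=f(v)/v$ is strictly decreasing. \qed

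\section{Conclusion}

In the model of \cite{BCDF}, the order structure comes from the competition for light and does not depend on how fertility varies with height. If shading never speeds up growth, the sign of $R-1$ decides global and local asymptotic stability, extinction and unlimited growth. If it strictly slows growth and large populations do not reproduce above replacement, typical solutions converge. Sustained oscillations may then exist, but they are unstable. When $g$ is not monotone, oscillations can occur even though $R$ decreases and the positive equilibrium is unique.

We have not described the dynamics on the boundaries between the basins of stable equilibria, where the non-convergent solutions lie. It remains to be seen how far they resemble those of the scalar delay equation with positive feedback proposed as a model in \cite[Section 2]{HT2}.

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{cpt}.}
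If $\phi_n\to\phi$ in $X$, then $N_{\phi_n}\to N_\phi$ pointwise on $\R_-$, and
$$
|\mathcal F\phi_n-\mathcal F\phi|\le L|\phi_n-\phi|_\rho+\int_0^\infty\bigl|p(a,N_{\phi_n}(-a))-p(a,N_\phi(-a))\bigr|\,\phi(-a)\,da.
$$
This tends to $0$ by dominated convergence, so $\mathcal F$ is continuous.

For the solutions in question and $0\le t<T$, (\ref{n1}) gives $|b_t|_\rho\le r':=r+\mu r/\rho$. Hence $b(t)\le Lr'$. Writing (\ref{RE2}) as $b(t)=\int_{-\infty}^tp(t-s,N(s))b(s)\,ds$, we get for $t<t+\epsilon<T$
$$
|b(t+\epsilon)-b(t)|\le L^2r'\epsilon+r'\sup_{a,v\ge0}e^{\rho a}|p(a+\epsilon,v)-p(a,v)|.
$$
The supremum tends to $0$ with $\epsilon$. Indeed, by (\ref{bd}), $e^{\rho a}p(a,v)\to0$ as $a\to\infty$, uniformly in $v$. For bounded $a$ we use $|\xi_a|\le\sup g$ and the uniform continuity of $\beta$ on compact sets.

The Arzel\`a--Ascoli theorem now gives a bounded, locally uniform limit $\hat b$ of a subsequence of $b^n(t_n+\cdot)$. The initial data contribute at most $re^{-\rho(t_n+t)}$ to $|b^n_{t_n+t}|_\rho$, so $b^n_{t_n+t}\to\hat b_t$ in $X$. By continuity of $\mathcal F$, $\hat b$ is a complete solution. \qed

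\medskip
\noindent{\bf Proof of Proposition \ref{P1}.}
(a) Let $r_\phi(t)=\int_{-\infty}^0p(t-s,N_\phi(s))\phi(s)\,ds$. This is the value of $\mathcal F$ on the segment at time $t$ of the continuation by zero. So it is continuous in $\phi$, and $\mathcal N=\{\phi:r_\phi\equiv0\}$ is closed. Every solution satisfies
$$
r_\phi(t)\le b(t)\le r_\phi(t)+L\int_0^tb(s)\,ds,\qquad t\ge0.
$$
If $\phi\in\mathcal N$, Gronwall's lemma gives $b=0$ on $\R_+$. Otherwise $b(s)>0$ for some $s\ge0$. Fix $x_1>x_m$ with $\beta(x_1)>0$, and define $a$ by $\xi(a,N(s))=x_1$. Then $a\ge(x_1-x_m)/\sup g$, and $b(s+a)>0$ by (\ref{RE2}) and continuity. Iteration gives arbitrarily large times at which $b>0$.

(b) Corollary \ref{comp} shows that $N$, and hence $b=N'+\mu N$, is determined by $\phi$. If $\phi_n\to\phi$, it also gives $N_{\phi_n}\to N_\phi$ uniformly on each interval $[0,T]$. By Lemma \ref{cpt} the solutions $b^n$ are bounded and equicontinuous there, and each of their uniform limits equals $N_\phi'+\mu N_\phi=b$. So $b^n\to b$ uniformly on $[0,T]$. Since translation is continuous in the norm $|\cdot|_\rho$, the map $(t,\phi)\mapsto b_t$ is continuous. \qed

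\end{document}
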